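\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Gaussian Cooling without Warm Starts:\\ A Short Proof of the $O^*(n^3)$ Volume Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cousins and Vempala that $O^*(n^3)$ membership queries suffice to estimate the volume of a well-rounded convex body. Replacing the boundary of the body by a Lipschitz penalty lets us sample every distribution in the cooling schedule from scratch. We take one independent point at each of a sequence of equally spaced inverse variances, and the second moment of the estimator telescopes. The resulting complexity is at least as good as the original in every parameter, logarithmic factors included. The argument rests on two textbook facts: the log-Sobolev inequality for strongly logconcave densities, and Gaussian concentration.
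\end{abstract}

\section{Introduction}

Volume computation is a standard example of the power of randomness. No deterministic algorithm making polynomially many oracle calls can approximate the volume of a convex body in $\R^n$, even very roughly \cite{BF87}. Yet Dyer, Frieze and Kannan \cite{DFK91} showed that a randomized algorithm can achieve any relative error. A long series of improvements, among them \cite{AK91,LS93,KLS97,LV06}, lowered the number of queries to $O^*(n^4)$.\footnote{In $O^*$ bounds we omit logarithms and the dependence on the error parameters.} Cousins and Vempala \cite{CV18} then reached $O^*(n^3)$ for \emph{well-rounded} bodies, those that contain the unit ball $B_n$ and satisfy $\E_K(\|X\|^2)=O(n)$ for a uniform point $X\in K$.

Their method, Gaussian cooling, moves through a sequence of Gaussians restricted to $K$ and estimates the ratios of consecutive integrals. A sample at variance $\sigma^2\ge1$ costs $O^*(\sigma^2n^2)$ queries, and the schedule speeds up as $\sigma$ grows to offset this cost. The analysis is long. The localization lemma is used once for an isoperimetric inequality and again for the variance of each ratio. The ball walk can stall near a corner of $K$, so it is studied through an auxiliary walk, and each phase must inherit a warm start from the preceding one. This makes the samples dependent, and the dependence needs an argument of its own.

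Later work has streamlined several of these steps. Kook, Vempala and Zhang \cite{KVZ24} replaced the ball walk by the proximal sampler, and Kook and Zhang \cite{KZ25} combined that sampler with Gaussian cooling. Kook and Vempala \cite{KV25a} extended the cubic bound to logconcave integration, using stronger sampling guarantees to handle the dependent samples. Le Fay, Chopin and Vihola \cite{LCV26} analyze a sequential Monte Carlo approach to volume. These analyses keep the hard boundary, and with it the need to carry a warm start from phase to phase.

Is the warm start necessary? We avoid it by replacing the indicator of $K$ with $e^{-V}$, where $V$ is convex and $O(n)$-Lipschitz and $\int e^{-V}$ is a known multiple of $\vol(K)$. The density proportional to $e^{-V(x)-a\|x\|^2/2}$ can be sampled \emph{from scratch} with $O^*(1+n^2/a)$ queries. We can therefore afford one fresh, independent point at each of $a=\Delta,2\Delta,3\Delta,\dots$. With equal spacing, the second moment of the product estimator telescopes just as its mean does, so there is no need to bound the variance of any single phase. The total cost is a harmonic sum.

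The ingredients all have precedents. Penalties built from the gauge of $K$ go back to Applegate and Kannan \cite{AK91} and Lov\'asz and Simonovits \cite{LS93}. The Markov chain is the proximal sampler of Lee, Shen and Tian \cite{LST21}, and Lemma~\ref{lem:mixing} is a weak form of the entropy contraction of Chen, Chewi, Salim and Wibisono \cite{CCSW22}. Its implementation for Lipschitz potentials, by comparing two independent proposals, is due to Gopi, Lee and Liu \cite{GLL22}; our acceptance rule is close to that of Fan, Yuan and Chen \cite{FYC23}. Theorem~\ref{thm:sampling} below is essentially the sampling theorem of \cite{GLL22}, adapted to a membership oracle, and we prove it in full. Bounding the variance of a whole product at once is a device from approximate counting; see Huber \cite{Hub15}, Feng et al.\ \cite{FGYZ21} and Guo et al.\ \cite{GLYYZ26}. Finally, the accelerated part of the schedule in \cite{CV18} is itself equally spaced in $1/\sigma^2$, to first order. Our contribution is the observation that these pieces together give the full theorem with none of the machinery described above.

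The precise task is the following.

\begin{problem}[Volume]\label{prob:volume}
The input is a membership oracle for a convex body $K\subseteq\R^n$ with $B_n\subseteq K$, a number $R\ge1$ with $\E_K(\|X\|^2)\le R^2$, and parameters $\eps,p>0$. With probability at least $1-p$, the output must lie between $(1-\eps)\vol(K)$ and $(1+\eps)\vol(K)$.
\end{problem}

As in \cite{CV18}, we count oracle calls and allow exact real arithmetic and continuous random variables. We take $n\ge2$ and $\eps,p\le1/2$, so that all logarithms in the bounds are bounded away from zero.

\subsection{Main results}

\begin{theorem}\label{thm:volume}
Problem~\ref{prob:volume} can be solved with
\[
O\left(\frac{n^2R^2}{\eps^2}\,\log^4\frac{nR}{\eps}\,\log\frac1p\right)
\]
membership queries. In particular, when $R^2=O(n)$ the number of queries is
\[
O\left(\frac{n^3}{\eps^2}\,\log^2n\,\log^2\frac1\eps\,\log^2\frac n\eps\,\log\frac1p\right).
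\]
\end{theorem}

The second bound is Theorem~1.1 of \cite{CV18}. It follows from the first because $\log(n/\eps)=O(\log n\cdot\log(1/\eps))$.

To state the sampling result, let $\|x\|_K=\min\{\lambda\ge0:x\in\lambda K\}$ be the gauge of $K$, and for $a\ge0$ put
\[
G=2n+4,\qquad V(x)=G\max\{\|x\|_K-1,\,0\},\qquad Z(a)=\int_{\R^n}e^{-V(x)-a\|x\|^2/2}\,dx.
\]
Let $\pi_a$ be the distribution on $\R^n$ with density $e^{-V(x)-a\|x\|^2/2}/Z(a)$.

\begin{theorem}\label{thm:sampling}
Let $K$ be a convex body containing $B_n$, let $a>0$ and let $0<\delta\le1/2$. The output of $\mathbf{Sample}(a,\delta)$ (Figure~\ref{fig:sample}) is within total variation distance $\delta$ of $\pi_a$, and its expected number of membership queries is
\[
O\left(\Big(1+\frac{n^2}{a}\Big)\log^3\frac{n(1+1/a)}{\delta}\right).
\]
\end{theorem}

\section{Algorithm}

Figure~\ref{fig:volume} shows one run of the volume algorithm. It uses the constant
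\[
c_n=\int_0^\infty e^{-t}\Big(1+\frac tG\Big)^n dt=\sum_{k=0}^n\frac{n!}{(n-k)!\,G^k}.
\]

\begin{figure}[ht]
\centering
\fbox{\parbox{0.93\textwidth}{
\textbf{Volume}$(K,R,\eps)$
\begin{enumerate}
\item Set $\Delta=\eps^2/(100R^2)$, \ $M=\lceil(2n+4\ln(10/\eps))/\Delta\rceil$, \ $A=(M+1)\Delta$.
\item For $i=1,\dots,M$, independently, let $X_i=\mathbf{Sample}\big(i\Delta,\,1/(20M)\big)$.
\item Compute $W=\prod_{i=1}^M e^{-\Delta\|X_i\|^2/2}$ and return $(2\pi/A)^{n/2}/(c_nW)$.
\end{enumerate}
}}
\caption{Gaussian cooling with independent samples}\label{fig:volume}
\end{figure}

\begin{figure}[ht]
\centering
\fbox{\parbox{0.93\textwidth}{
\textbf{Sample}$(a,\delta)$
\begin{enumerate}
\item Set $N=G(1+1/a)/\delta$, \ $L=8\ln N$, \ $h=1/(4G^2L)$, \ $T=\lceil(1+1/(ah))L\rceil$.
\item Draw $x\sim\cN(0,I/a)$.
\item Repeat $T$ times:
\begin{enumerate}
\item Draw $y\sim\cN(x,hI)$.
\item (Trial.) Independently draw $u$ and $v$ from $\varphi_y=\cN\big(\frac{y}{1+ah},\frac{h}{1+ah}I\big)$, and $\xi$ from the exponential distribution with mean $1$.

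If $V(u)-V(v)+1\le\xi$, set $x=u$. Otherwise run a new trial with the same $y$.
\end{enumerate}
\item Return $x$.
\end{enumerate}
}}
\caption{The proximal sampler with two-proposal rejection}\label{fig:sample}
\end{figure}

The oracle is needed only for the comparison in step 3(b) of Figure~\ref{fig:sample}. That comparison is decided exactly by bisection, as described in Section~\ref{sec:queries}.

\section{Outline of analysis}

\subsection{Outline of sampling analysis}

Suppose that $X\sim\pi_a$ and $Y\sim\cN(X,hI)$. Completing the square shows that the law of $X$ given $Y=y$ is
\[
\rho_y(dx)\propto e^{-V(x)}\,\varphi_y(dx).
\]
An \emph{ideal step} from $x$ draws $y\sim\cN(x,hI)$ and then draws the new point from $\rho_y$. We show that an ideal step divides the relative entropy with respect to $\pi_a$ by at least $1+ah$. The initial entropy is polynomially bounded, so $O^*(1+1/(ah))$ steps suffice.

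Step 3(b) imitates the draw from $\rho_y$. By Gaussian concentration, $V$ fluctuates under $\varphi_y$ by only about $G\sqrt h$, wherever $y$ lies. The value $V(v)$ at a second proposal is thus a good reference level for rejection sampling. Since this works for every $y$, no warm start is required.

\subsection{Outline of volume analysis}

We know $Z(0)/\vol(K)$ exactly, and $Z(A)$ is almost a full Gaussian integral. With exact samples, $W$ has mean $Z(A)/Z(\Delta)$ and relative second moment at most $Z(0)/Z(2\Delta)$. It therefore suffices that $Z$ barely changes on $[0,2\Delta]$, which follows from Jensen's inequality. For $R^2=O(n)$ the total cost is
\[
\sum_{i=1}^M O^*\Big(1+\frac{n^2}{i\Delta}\Big)=O^*\Big(M+\frac{n^2}{\Delta}\Big)=O^*(n^3).
\]

\section{Preliminaries}

The gauge is convex and subadditive, and $\|x\|_K\le\|x\|$ because $B_n\subseteq K$. Hence $V$ is convex and $G$-Lipschitz, vanishes on $K$, and satisfies $0\le V(x)\le G\|x\|$. For $t\ge0$,
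\begin{equation}\label{eq:level}
V(x)\le t\iff x\in(1+t/G)K.
\end{equation}

We write $d_{tv}$ for total variation distance and $\KL(\mu\|\pi)=\int\ln(d\mu/d\pi)\,d\mu\ge0$ for relative entropy. Relative entropy does not increase when the same Markov kernel is applied to both arguments, and $d_{tv}(\mu,\pi)^2\le\KL(\mu\|\pi)/2$ (Pinsker's inequality). We use two further classical results.

\begin{theorem}[Log-Sobolev inequality \cite{BE85,BL00}]\label{thm:lsi}
Let $\pi$ have density proportional to $e^{-U(x)-a\|x\|^2/2}$, where $U:\R^n\to\R$ is convex and $a>0$. If $\mu=f\pi$ is a probability measure with $f$ smooth and positive, then
\[
\int\|\nabla\ln f\|^2\,d\mu\ge 2a\,\KL(\mu\|\pi).
\]
\end{theorem}

\begin{theorem}[{Gaussian concentration \cite[Theorem 5.5]{BLM13}}]\label{thm:conc}
If $X\sim\cN(m,sI)$ and $F:\R^n\to\R$ is $G$-Lipschitz, then $\E\,e^{\lambda(F(X)-\E F(X))}\le e^{\lambda^2G^2s/2}$ for every real $\lambda$.
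\end{theorem}

\section{Sampling}

In this section $\pi=\pi_a$, and the parameters are those of Figure~\ref{fig:sample}. Since $G\ge8$ and $\delta\le1/2$, we have $N\ge16$, and so $L\le2N$. Also $\sqrt{n/a}\le N$, and
\begin{equation}\label{eq:T}
T\le1+L+4G^2L^2/a\le4G^2(1+1/a)L^2\le N^2L^2\le4N^4.
\end{equation}

\subsection{Mixing}

\begin{lemma}\label{lem:mixing}
Let $\KL(\mu\|\pi)<\infty$, and let $\mu^+$ be the law after one ideal step from $\mu$. Then
\[
\KL(\mu^+\|\pi)\le\frac{\KL(\mu\|\pi)}{1+ah}.
\]
\end{lemma}

\begin{proof}
Write $\gamma_x=\cN(x,hI)$. Let $\mu'=\mu*\gamma_0$, $\pi'=\pi*\gamma_0$ and $g=d\mu'/d\pi'>0$. By Bayes' rule, $\pi'(dy)\rho_y(dx)=\pi(dx)\gamma_x(dy)$. The intermediate point $y$ and the new point $x$ therefore have joint law
\[
\mu'(dy)\,\rho_y(dx)=g(y)\,\pi(dx)\,\gamma_x(dy).
\]
Thus $\mu^+=f\pi$ with $f(x)=\int g\,d\gamma_x$, and the law of $y$ given the new point $x$ is $q_x=g\gamma_x/f(x)$. Averaging the identity $\ln g(y)=\ln f(x)+\ln(g(y)/f(x))$ over the joint law gives
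\begin{equation}\label{eq:chain}
\KL(\mu\|\pi)\ge\KL(\mu'\|\pi')=\KL(\mu^+\|\pi)+\int\KL(q_x\|\gamma_x)\,d\mu^+(x).
\end{equation}

The function $e^{\|x\|^2/(2h)}f(x)$ is the Laplace transform of a positive measure. It is finite almost everywhere, hence everywhere by convexity. So $f$ is smooth and may be differentiated under the integral sign. This gives $\nabla\ln f(x)=(m-x)/h$, where $m$ is the mean of $q_x$. Consequently
\[
\KL(q_x\|\gamma_x)=\KL(q_x\|\gamma_m)+\frac{\|m-x\|^2}{2h}\ge\frac h2\,\|\nabla\ln f(x)\|^2.
\]
By Theorem~\ref{thm:lsi}, the integral in \eqref{eq:chain} is at least $ah\,\KL(\mu^+\|\pi)$.
\end{proof}

\subsection{The rejection step}

\begin{lemma}\label{lem:rejection}
For every $y\in\R^n$, a trial succeeds with probability at least $1/6$, and the law of the accepted point is within total variation distance $e^{1-L}$ of $\rho_y$.
\end{lemma}

\begin{proof}
Let $w=e^{V(v)-V(u)-1}$. Given $u$ and $v$, the trial succeeds with probability $\min\{1,w\}$. By symmetry, $w\ge1/e$ with probability at least $1/2$. So the success probability is at least $1/(2e)>1/6$.

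The law of the accepted pair $(u,v)$ is $\varphi_y\otimes\varphi_y$ reweighted by $\min\{1,w\}$. If we reweight by $w$ instead, then $u$ has law exactly $\rho_y$, because $w$ is $e^{-V(u)}$ times a function of $v$. Since $w=\min\{1,w\}+(w-1)_+$, the second law is a mixture of the first with a remainder of weight $\E(w-1)_+/\E w$. This weight bounds their total variation distance.

Jensen's inequality gives $\E w\ge1/e$. Applying Theorem~\ref{thm:conc} to $V(v)$ and $V(u)$, with $\lambda=2L$ and $\lambda=-2L$ respectively, gives
\[
\E(w-1)_+\le\E\big(w^{2L}\big)\le\exp\big(-2L+4L^2G^2h\big)=e^{-L}.
\]
The weight is therefore at most $e^{1-L}$.
\end{proof}

\subsection{Bounding oracle calls}\label{sec:queries}

\begin{lemma}\label{lem:queries}
Each of the $T$ steps can be carried out exactly with $O(L)$ expected membership queries.
\end{lemma}

\begin{proof}
Consider a trial, and put $\Lambda=G(\|u\|+\|v\|)$. Initially we know that $V(u)\in[0,G\|u\|]$ and $V(v)\in[0,G\|v\|]$. By \eqref{eq:level}, a round of two queries halves both intervals. After $j$ rounds, $V(u)-V(v)+1$ is confined to a closed interval of length $2^{-j}\Lambda$ that does not depend on $\xi$. The comparison is decided as soon as $\xi$ lies outside this interval. Since the density of $\xi$ is at most $1$, the expected number of rounds given $u,v$ is at most
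\[
\sum_{j\ge0}\min\{1,2^{-j}\Lambda\}\le3+\log_2(1+\Lambda).
\]
As $nh\le1$, we have $\E(\Lambda\mid y)\le2G(\|y\|+1)$. Given $y$, the trials are i.i.d.\ and their expected number is at most $6$. By Wald's identity and the concavity of the logarithm, the expected cost of the step is $O\big(\log(G(\E\|y\|+1))\big)$.

A crude bound on $\E\|y\|$ is enough. Step 3(a) moves the point by at most $1$ in expectation. In step 3(b), the center of $\varphi_y$ has norm at most $\|y\|$. The accepted point has density at most $6$ with respect to $\varphi_y$, so its expected distance from that center is at most $6$. Hence in every step $\E\|y\|\le\sqrt{n/a}+7T=O(N^4)$ by \eqref{eq:T}, and the cost is $O(\log N)=O(L)$.
\end{proof}

\subsection{Proof of the sampling theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
The starting law $\mu_0=\cN(0,I/a)$ satisfies $d\mu_0/d\pi=e^{V}\,\E_{\mu_0}(e^{-V})\le e^V$, so
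\[
\KL(\mu_0\|\pi)\le\E_{\mu_0}(V)\le G\sqrt{n/a}\le N^2.
\]
Since $\ln(1+ah)\ge ah/(1+ah)$, we have $(1+ah)^{-T}\le e^{-L}=N^{-8}$. By Lemma~\ref{lem:mixing} and Pinsker's inequality, the law after $T$ ideal steps is within distance $N^{-3}$ of $\pi$.

By Lemma~\ref{lem:rejection}, the actual and ideal chains can be coupled so that each step separates them with probability at most $eN^{-8}$. By \eqref{eq:T}, the total error is at most $N^{-3}+4eN^{-4}\le1/N\le\delta$. By Lemma~\ref{lem:queries}, the expected number of queries is $O(TL)=O((1+n^2/a)L^3)$.
\end{proof}

\section{Analysis of volume algorithm}

\subsection{Equally spaced cooling schedule}

We only need to understand $Z$ at the two ends of the schedule.

\begin{lemma}\label{lem:ends}
We have $Z(0)=c_n\vol(K)$, and for every $a>0$,
\[
e^{-aR^2}\le\frac{Z(a)}{Z(0)}\le1,\qquad\qquad 1-2^{n/2}e^{-a/4}\le\frac{Z(a)}{(2\pi/a)^{n/2}}\le1.
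\]
\end{lemma}

\begin{proof}
By \eqref{eq:level},
\begin{equation}\label{eq:layers}
e^{-V(x)}=\int_0^\infty e^{-t}\,\mathbf 1\{x\in(1+t/G)K\}\,dt.
\end{equation}
Integrating over $x$ gives $Z(0)=c_n\vol(K)\ge\vol(K)$. Likewise, since $(1+t/G)^{n+2}\le e^{t/2}$,
\[
\int_{\R^n}\|x\|^2e^{-V(x)}\,dx=\int_0^\infty e^{-t}\Big(1+\frac tG\Big)^{n+2}dt\int_K\|x\|^2\,dx\le2R^2\,\vol(K).
\]
So $\E_{\pi_0}(\|X\|^2)\le2R^2$. By Jensen's inequality, $Z(a)/Z(0)=\E_{\pi_0}(e^{-a\|X\|^2/2})$ lies in $[e^{-aR^2},1]$.

Next, $Z(a)/(2\pi/a)^{n/2}=\E\,e^{-V(Y/\sqrt a)}\le1$, where $Y\sim\cN(0,I)$. As $V$ vanishes on $B_n$, this expectation is at least $1-\Pr(\|Y\|^2>a)$. Markov's inequality gives $\Pr(\|Y\|^2>a)\le e^{-a/4}\,\E\,e^{\|Y\|^2/4}=2^{n/2}e^{-a/4}$.
\end{proof}

The next lemma is the entire variance analysis.

\begin{lemma}\label{lem:variance}
If $X_1,\dots,X_M$ are independent and $X_i\sim\pi_{i\Delta}$, then
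\[
\E(W)=\frac{Z(A)}{Z(\Delta)}\qquad\text{and}\qquad\frac{\E(W^2)}{\E(W)^2}\le e^{2\Delta R^2}.
\]
\end{lemma}

\begin{proof}
Write $Z_i=Z(i\Delta)$. For $k=1,2$ we have $\E\,e^{-k\Delta\|X_i\|^2/2}=Z_{i+k}/Z_i$. By independence,
\[
\E(W)=\prod_{i=1}^M\frac{Z_{i+1}}{Z_i}=\frac{Z_{M+1}}{Z_1},\qquad
\E(W^2)=\prod_{i=1}^M\frac{Z_{i+2}}{Z_i}=\frac{Z_{M+1}Z_{M+2}}{Z_1Z_2}.
\]
Since $Z$ is decreasing,
\[
\frac{\E(W^2)}{\E(W)^2}=\frac{Z_1}{Z_2}\cdot\frac{Z_{M+2}}{Z_{M+1}}\le\frac{Z_0}{Z_2},
\]
and this is at most $e^{2\Delta R^2}$ by Lemma~\ref{lem:ends}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Suppose first that the $X_i$ are exact samples. By Lemma~\ref{lem:variance}, the variance of $W/\E(W)$ is at most $e^{\eps^2/50}-1\le\eps^2/40$. Chebyshev's inequality gives $|W/\E(W)-1|\le\eps/2$ with probability at least $9/10$. The ratio of the output to the volume is
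\[
\frac{(2\pi/A)^{n/2}}{c_nW\,\vol(K)}=\frac{(2\pi/A)^{n/2}}{Z(A)}\cdot\frac{Z(\Delta)}{Z(0)}\cdot\frac{\E(W)}{W}.
\]
By Lemma~\ref{lem:ends} and $A\ge2n+4\ln(10/\eps)$, the first factor lies in $[1,(1-\eps/10)^{-1}]$ and the second lies in $[1-\eps^2/100,1]$. On the event above, the third lies in $[(1+\eps/2)^{-1},(1-\eps/2)^{-1}]$. As $\eps\le1/2$, the product then lies in $[1-\eps,1+\eps]$.

The actual calls to \textbf{Sample} are independent. By Theorem~\ref{thm:sampling}, the joint law of their outputs is within total variation distance $M\cdot\frac1{20M}=\frac1{20}$ of the law of exact samples. So a run is inaccurate with probability at most $\frac1{10}+\frac1{20}$.

To count queries, let $\ell=\log(nR/\eps)$. We have $1/\Delta=O(R^2/\eps^2)$ and $M=O((n+\ell)R^2/\eps^2)$, so the logarithm in Theorem~\ref{thm:sampling} is $O(\ell)$ in every call. The expected cost of a run is therefore
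\[
O\left(\ell^3\sum_{i=1}^M\Big(1+\frac{n^2}{i\Delta}\Big)\right)
=O\left(\ell^3\Big(M+\frac{n^2\log M}{\Delta}\Big)\right)
=O\left(\frac{n^2R^2\ell^4}{\eps^2}\right).
\]
Stop the run and output $0$ if it reaches ten times this bound. By Markov's inequality this happens with probability at most $\frac1{10}$. A run now has bounded cost and fails with probability at most $\frac1{10}+\frac1{20}+\frac1{10}=\frac14$. By Hoeffding's inequality, the median of $O(\log(1/p))$ independent runs fails with probability at most $p$.
\end{proof}

\section{Conclusion}

We end with three comments.

\begin{enumerate}
\item The sampler also handles a Gaussian restricted to $K$ itself. For $\lambda\ge1$, a change of variables gives $\int_{\lambda K}e^{-a\|x\|^2/2}dx\le\lambda^n\int_Ke^{-a\|x\|^2/2}dx$. By \eqref{eq:layers}, $\pi_a(K)\ge1/c_n\ge1/2$. For $\delta\le1/4$, repeating $\mathbf{Sample}(1/\sigma^2,\delta)$ until it lands in $K$ therefore takes at most four calls on average, and the result is within distance $O(\delta)$ of $\cN(0,\sigma^2I)$ restricted to $K$. So even the first point costs only $O^*(1+\sigma^2n^2)$ expected queries. For $\sigma=1$, the corresponding bounds in \cite{CV18} and \cite{KV25b} are $O^*(n^3)$ and $O^*(n^{2.5})$.

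\item After their theorem, Cousins and Vempala state a version for general $R$, with $\max\{R^2n^2,n^3\}$ in place of $n^3$ and the same logarithmic factors. For any fixed $C$, Theorem~\ref{thm:volume} gives this directly when $R\le n^C$. For larger $R$, the factors of $\log R$ can be removed by rounding first. If $x\in K$, then $(x+K)/2$ is a subset of $K$ with a $2^{-n}$ fraction of its volume. Hence $\E_K(\|x+X\|^2)\le2^{n+2}R^2$, and so $K\subseteq4^nRB_n$. The ellipsoid method \cite[Chapter 4]{GLS88} then finds an affine image of $K$ between $B_n$ and $O(n^{3/2})B_n$ with $(n\log R)^{O(1)}$ membership queries. This is $O(R^2)$ when $R>n^C$ and $C$ is large enough, and Theorem~\ref{thm:volume} applies to the image.

\item Our argument does not make rounding any cheaper. Liu, Peng, Stepin and Tang \cite{LPST26} recently gave an $O^*(n^3)$ rounding algorithm, and deduced a cubic volume bound for general bodies by invoking \cite{CV18}. Theorem~\ref{thm:volume} can be used for that last step.
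\end{enumerate}

\end{document}
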